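# Self-trapping thresholds and spin-selective tunneling in a spinor Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the six-state model of a spin-1 condensate in a moving optical lattice for ramps of arbitrary duration, retaining the spin-dependent interaction $c_2$. For nonlinearity $\gamma<1$ we prove that the tunneling follows the two-state nonlinear Landau-Zener model for every initial spinor, with an error bound independent of the ramp rate. For every $\gamma>1$ this reduction fails, however small $c_2$ is. For a mixture of the $m=\pm1$ states with magnetization $0<M<1$ we obtain the exact threshold for self-trapping in the adiabatic limit. As $c_2\to0$ it tends to $\gamma=1$ for antiferromagnetic interactions but to $\gamma=1/M$ for ferromagnetic ones. An arbitrarily weak ferromagnetic interaction therefore restores complete transfer at any nonlinearity if $M$ is small enough. An antiferromagnetic interaction instead allows a spin-independent lattice to sort the two spin components into different momentum states.

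## I. Introduction

Tunneling between two coupled modes of a Bose-Einstein condensate (BEC) is commonly described by the nonlinear Landau-Zener (LZ) model [1–3]. A detuning $\delta$ is ramped at a rate $\alpha$, and the outcome is controlled by the ratio $\gamma=c_0/V$ of the interaction energy to the coupling. For $\gamma<1$ a slow ramp transfers all atoms. For $\gamma>1$ the spectrum develops a swallowtail, the condensate is self-trapped, and a finite fraction stays behind even as $\alpha\to0$. The associated non-exponential tunneling has been observed in rubidium [4].

Less is known when more states take part. Triple wells [5] and spin-orbit-coupled spin-1 gases [6] have been studied, and there the nonlinearity produces further loops and further losses of adiabaticity. Hardesty-Shaw *et al.* [7] realized multi-state tunneling with a sodium spinor BEC in a moving lattice and introduced a six-state $c$-number model for it. They showed that the model reduces to the two-state model when the spin-dependent interaction $c_2$ is neglected, which they justified for ramps short compared with $h/c_2$. Spin dependence on longer ramps was examined experimentally and numerically. More recent work on this system describes the spin dynamics with a spatial mode shared by all components [8]. To our knowledge, neither the long-time validity of the reduction nor the adiabatic limit at $c_2\neq0$ has been determined.

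This paper addresses both questions analytically. We remove the restriction to short ramps for $\gamma<1$ and show that it cannot be removed for any $\gamma>1$. We then find the exact self-trapping threshold of a spin mixture, which is discontinuous at $c_2=0$. On the ferromagnetic side, the additional states eliminate the self-trapping of the two-state model.

Two earlier ideas enter the argument. A second component is known to lower the barrier that protects a persistent current in a ring [9,10], and the mechanism found here is a dissipationless, driven counterpart of that effect. Slow passage through a pitchfork bifurcation is known to lead to the second Painlevé equation [11–13], and the ramp itself can select the outgoing branch [14]. We prove the version of this passage that our problem requires.

Section II states the results. Section III presents the model and the mechanisms, and Sec. IV discusses the scope of the findings. The proofs are given in the appendices.

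## II. Tunneling results

We set $\hbar=1$. A lattice of depth $u_L^F$ couples the momentum states $\mathbf p=0$ and $\mathbf p=2\mathbf k_L$ with strength $V=u_L^F/2$. We assume $|c_2|<c_0$ and denote the quadratic Zeeman shift by $q$. All atoms start at $\mathbf p=0$ in a normalized spinor $\zeta$. The sequence has three linear stages, each of duration $2\delta_0/\alpha$, where $\delta_0>2|c_2|$:

1. The coupling is raised from $0$ to $V$ at $\delta=-\delta_0$.
2. The detuning is swept from $-\delta_0$ to $\delta_0$ at rate $\alpha$.
3. The coupling is lowered to $0$ at $\delta=\delta_0$.

With $d_{m,0}$ and $d_{m,2}$ the amplitudes of spin component $m$ at the two momenta, the populations, polarizations and tunneling probability are

$$
\rho_m=|d_{m,0}|^2+|d_{m,2}|^2,\qquad J_m=\frac{|d_{m,0}|^2-|d_{m,2}|^2}{\rho_m},\qquad P=\sum_m|d_{m,0}(t_{\rm final})|^2. \tag{1}
$$

Let $J(t)$ be the polarization of the two-state model for the same sequence.

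**Result 1.** *Let $\gamma<1$. There is a constant $C$, depending only on $c_0$, $V$ and $\delta_0$, such that for every $\zeta$, every $\alpha>0$ and all times,*

$$
\sum_m\rho_m\,(J_m-J)^2\le C\,(|c_2|+|q|). \tag{2}
$$

The ramp may contain any number of spin-mixing oscillations. Equation (2) thus extends the two-state reduction of Ref. [7] to all ramp durations.

The next two results concern spinors with $\zeta_0=0$, for any $q$. The $m=\pm1$ populations $n_\pm=(1\pm M)/2$ are then conserved, and we take $0<M<1$. At $q=0$ this covers *every* spinor with $0<|\langle\mathbf F\rangle|<1$, upon choosing the quantization axis along $\langle\mathbf F\rangle$ and setting $M=|\langle\mathbf F\rangle|$.

**Result 2.** *Let $c_2\ne0$ and define*

$$
V_c=\begin{cases}c_0+c_2M,&c_2>0,\\ c_0M+c_2,&c_2<0.\end{cases} \tag{3}
$$

*Then*

$$
\lim_{\alpha\to0}P=0\quad\text{for }V>V_c,\qquad\qquad \liminf_{\alpha\to0}P>0\quad\text{for }V<V_c. \tag{4}
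$$

*For $c_2<0$ the first statement is proved for all $V>V_c$ except one value, which lies in $c_0<V<c_0-c_2$ and hence at $\gamma<1$.*

For example, at $\gamma=5$ the two-state model is strongly self-trapped. A mixture with $M=0.1$ is nevertheless transferred completely for every $c_2<0$. If $M\le|c_2|/c_0$, a ferromagnetic mixture is not self-trapped at any lattice depth. The conditions $c_2\neq0$ and $M\neq0$ are essential, since the two-state model is exact if either fails.

**Result 3.** *Let $c_2>0$, $\gamma>1$, and*

$$
2\gamma n_-<1,\qquad \left[n_+^2-(n_-+1/\gamma)^2\right]^{3/2}>n_+^2n_-, \tag{5}
$$

*with the bracket positive. There is a $\delta_1>0$, independent of $c_2$, such that stopping the sweep at $\delta_1$ and lowering the lattice there gives $J_{+1}\to1$ and $J_{-1}\to-1$ as $\alpha\to0$.*

The majority component remains at rest while the minority component is fully accelerated. Condition (5) holds for every $\gamma>1$ once $n_-$ is small enough, for instance at $\gamma=2$ and $n_-=0.1$.

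These results also show that the range of Result 1 is sharp. For $\gamma>1$ and $\alpha\to0$, the two-state model reaches $\delta=0$ with $J=\sqrt{1-\gamma^{-2}}$ [3]. The six-state model reaches it with $J_{-1}=0$, both for $c_2>0$ under condition (5) and for small $c_2<0$ with $M<1/\gamma$ (Appendices D and E). At $q=0$, the left side of Eq. (2) therefore stays finite as $c_2\to0$, while the right side vanishes.

## III. Six-state $c$-number model

We collect the amplitudes into spinors $d_0$ and $d_2$ with $|d_0|^2+|d_2|^2=1$. We define $\mathbf F_{kl}=d_k^\dagger\mathbf Fd_l$, where $\mathbf F$ are the spin-1 matrices, and the Bloch vector $\mathbf s$ through $s_z=|d_0|^2-|d_2|^2$ and $s_x+is_y=2d_0^\dagger d_2$. Inserting the two-momentum ansatz of Ref. [7] into the spinor Gross-Pitaevskii energy gives $i\dot d_{m,k}=\partial E/\partial d_{m,k}^*$, with $E=K+E_s$ and

$$
\begin{aligned}
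K&=\frac\delta2s_z+\frac V2s_x+\frac{c_0}4|\mathbf s_\perp|^2,\\
E_s&=\frac{c_2}2|\mathbf F_{00}+\mathbf F_{22}|^2+c_2|\mathbf F_{02}|^2+q\sum_{m,k}m^2|d_{m,k}|^2 .
\end{aligned}\tag{6}
$$

Here $\mathbf s_\perp=(s_x,s_y,0)$. The matrices printed in Ref. [7] omit terms proportional to the density difference of the $m=\pm1$ components, which vanishes for the states used there. Equation (6) retains these terms.

The Bloch vector satisfies $|\mathbf s|\le1$ and

$$
\dot{\mathbf s}=\mathbf B\times\mathbf s+\mathbf f,\qquad \mathbf B=2\nabla K=(V,0,\delta)+c_0\mathbf s_\perp, \tag{7}
$$

where the Poisson bracket $\mathbf f=\{\mathbf s,E_s\}$ is $O(|c_2|)$. The two-state model is Eq. (7) with $\mathbf f=0$ and $|\mathbf s|=1$.

For $\gamma<1$, the field $\mathbf B$ has magnitude at least $V-c_0$ during the sweep. An atom must pay this energy to leave the common momentum orbital, whereas the spin dynamics can supply only $O(|c_2|+|q|)$ per atom. This resembles the exchange protection of spin coherence in trapped gases [15], and Appendix B turns it into a proof of Result 1. For $\gamma>1$ the density modulation can screen the lattice completely [16]. The field then vanishes at $\delta=0$ and $\mathbf s_\perp=(-1/\gamma,0,0)$, so an arbitrarily small $c_2$ decides the outcome.

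To treat this regime we use the invariant subspace $d_{0,0}=d_{0,2}=0$. At $q=0$ any initial spinor can be rotated into it. Indeed, if $\zeta=\mathbf a+i\mathbf b$ in Cartesian components, its $m=0$ component along $\langle\mathbf F\rangle=2\mathbf a\times\mathbf b$ vanishes.

The $m=\pm1$ components have Bloch vectors $\mathbf s^\pm=(x_\pm,y_\pm,z_\pm)$ of fixed lengths $n_\pm$. Writing $\mathbf s=\mathbf s^++\mathbf s^-$ and $\mathbf D=\mathbf s^+-\mathbf s^-$, and dropping a constant, we have

$$
E=\frac\delta2s_z+\frac V2s_x+\frac{c_0}4|\mathbf s_\perp|^2+\frac{c_2}4|\mathbf D_\perp|^2,\qquad \dot{\mathbf s}^\pm=2\frac{\partial E}{\partial\mathbf s^\pm}\times\mathbf s^\pm . \tag{8}
$$

The constraints read $\mathbf s\cdot\mathbf D=M$ and $|\mathbf s|^2+|\mathbf D|^2=1+M^2$. From now on, "ground state" refers to Eq. (8). We abbreviate $g=c_0+c_2$ and $\bar g=c_0-c_2$.

For $c_2<0$ we set $\kappa=-c_2$ and $x_*=V/\bar g$. Up to a function of the parameters alone, the constraints turn Eq. (8) into a sum of squares,

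$$
E=\frac{\bar g}4\left[(s_x+x_*)^2+s_y^2\right]+\frac\kappa2\sum_\pm\Big(z_\pm+\frac{\delta}{2\kappa}\Big)^2. \tag{9}
$$

All squares vanish for the states

$$
\mathbf s=\Big(-x_*,0,-\frac\delta\kappa\Big),\qquad \mathbf D=\Big(-\frac M{x_*},\pm\frac{\sqrt{\delta_p^2-\delta^2}}{\kappa},0\Big),\qquad \delta_p^2=\kappa^2(1-x_*^2)\Big(1-\frac{M^2}{x_*^2}\Big). \tag{10}
$$

These states exist precisely when $M\le x_*\le1$ and $|\delta|\le\delta_p$. The density waves of the two components are displaced in opposite directions, so their sum stays at the screening value while $s_z$ passes linearly through zero. The condensate thus crosses the *interior* of the Bloch sphere and avoids the swallowtail.

A continuous path of ground states does not by itself imply adiabatic following, because the excitation gap closes at $\delta=\pm\delta_p$. Appendix D shows that the trajectory follows the path nonetheless. The ramp exerts a force that breaks the symmetry $D_y\to-D_y$ and places the condensate in one of the two new minima.

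For $c_2>0$, Eq. (8) penalizes a relative displacement, and the ground state jumps at $\delta=0$ when $V<V_c$. However, the two components screen the lattice differently. When the field on the majority vanishes, the minority still sees a transverse field of order $c_2$. It passes through its own avoided crossing while the majority remains self-trapped, which is the origin of Result 3.

## IV. Conclusion

We have shown that $\gamma=1$ is the exact boundary of the rate-independent two-state description of spinor tunneling. Beyond it, the sign of $c_2$ and the magnetization determine the adiabatic outcome through Eq. (3). Ferromagnetic interactions can remove self-trapping, and antiferromagnetic interactions can make the transfer perfectly spin selective.

These are statements about the mean-field six-state model, which neglects the trap, fluctuations and spin-dependent spatial envelopes. Result 1 covers the initial spinor of Ref. [7]. Results 2 and 3 do not, and the adiabatic limit for $\gamma>1$ with a populated $m=0$ state and $q\ne0$ remains open.

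We have not derived convergence rates for Results 2 and 3. A dimensional estimate suggests $\alpha\ll c_2^2$ near resonance, about three orders of magnitude slower than the ramps of Ref. [7]. This is compatible with the spin-independent tunneling reported there at $\gamma=1.5$. A test would favor a flat trap and a species with large $|c_2|/c_0$, such as $^7$Li [17].

## Appendix A: Following a nondegenerate minimum

Throughout the appendices, $C$ and $c$ denote positive constants independent of $\alpha$. A minimum is *nondegenerate* if its Hessian is positive definite. We need the following standard adiabatic estimate (see Refs. [18,19] for nonlinear adiabatic theorems).

*Let $X_*(\sigma)$ be a smooth branch of nondegenerate local minima of the energy, with $\sigma=\alpha t$ in a compact interval. If $\alpha$ and the initial distance $r$ from the branch are small, then $|X-X_*|\le C(r+\alpha)$ throughout, in either direction of time.*

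Take canonical coordinates $X$ centered on $X_*(\sigma)$. The motion is generated by $H=\Delta+\alpha\ell$, where $\Delta$ is the energy above the minimum. The smooth function $\ell$ arises from the time dependence of the coordinates and vanishes at $X=0$. For large $C_1$, the quantity $\mathcal N=H+C_1\alpha^2$ is comparable to $|X|^2+\alpha^2$. Along the motion,

$$
\frac{d\mathcal N}{d\sigma}=\partial_\sigma H=O(|X|^2+\alpha|X|)=O(\mathcal N),
$$

and Gronwall's inequality gives the estimate. We apply it to the three stages in succession.

## Appendix B: Two-state description for $\gamma<1$

The two-state energy has the minimum $\mathbf s^*=-(V/(c_0+\omega),0,\delta/\omega)$, where $V$ is the instantaneous coupling and $\omega>0$ is fixed by $|\mathbf s^*|=1$. It satisfies $\mathbf B(\mathbf s^*)=-\omega\mathbf s^*$. Since $\omega\ge\max(|\delta|,V-c_0)$, the function $\omega$ is smooth on each stage and bounded below by some $\omega_0>0$.

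The Hessian is proportional to $c_0|\tilde{\mathbf s}_\perp|^2+\omega|\tilde{\mathbf s}|^2$ for a tangent displacement $\tilde{\mathbf s}$, so the minimum is nondegenerate. By Appendix A, the two-state solution $\mathbf s^0(t)$ obeys $|\mathbf s^0-\mathbf s^*|\le C\alpha$ for small $\alpha$. For all other $\alpha$ this bound is trivial. Hence $\mathbf R=\mathbf B(\mathbf s^0)+\omega\mathbf s^0$ is $O(\alpha)$. The sequence lasts $6\delta_0/\alpha$, so

$$
\int(|\mathbf R|+|\dot\omega|)\,dt\le C\qquad\text{for all }\alpha>0. \tag{B1}
$$

Now put $\mathbf u=\mathbf s-\mathbf s^0$ and

$$
\Lambda=\frac{c_0}4|\mathbf u_\perp|^2+\frac\omega2(1-\mathbf s\cdot\mathbf s^0).
$$

Because $|\mathbf s|\le1$, we have $|\mathbf u|^2\le2(1-\mathbf s\cdot\mathbf s^0)\le4\Lambda/\omega$. Equation (7) gives

$$
\dot{\mathbf u}=\mathbf B(\mathbf s^0)\times\mathbf u+c_0\mathbf u_\perp\times\mathbf s+\mathbf f,\qquad \frac{d}{dt}(\mathbf s\cdot\mathbf s^0)=c_0\mathbf u_\perp\cdot(\mathbf u\times\mathbf s^0)+\mathbf f\cdot\mathbf s^0 .
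$$

We also have $c_0\mathbf u_\perp-\omega\mathbf s^0=\mathbf B(\mathbf s)-\mathbf R$ and $\dot E_s=\{E_s,K\}=-\mathbf B(\mathbf s)\cdot\mathbf f/2$. Combining these relations yields the exact identity

$$
\frac d{dt}(\Lambda+E_s)=\frac{c_0}2\mathbf u_\perp\cdot(\mathbf R\times\mathbf u)+\frac{\dot\omega}2(1-\mathbf s\cdot\mathbf s^0)-\frac12\mathbf R\cdot\mathbf f. \tag{B2}
$$

The force $\mathbf f$ now appears only multiplied by $\mathbf R$, and so it cannot accumulate over a long ramp.

The right side of Eq. (B2) is at most $(2c_0|\mathbf R|+|\dot\omega|)\Lambda/\omega_0+|\mathbf R||\mathbf f|/2$. Initially $\Lambda=0$, and both $|E_s|$ and $|\mathbf f|$ are $O(|c_2|+|q|)$. Gronwall's inequality and Eq. (B1) then give $\Lambda\le C(|c_2|+|q|)$.

Finally, let $\hat{\mathbf s}^m$ be the unit Bloch vector of component $m$, so that $\mathbf s=\sum_m\rho_m\hat{\mathbf s}^m$. Then

$$
\sum_m\rho_m(J_m-J)^2\le\sum_m\rho_m|\hat{\mathbf s}^m-\mathbf s^0|^2=2(1-\mathbf s\cdot\mathbf s^0)\le\frac{4\Lambda}{\omega_0},
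$$

which proves Result 1.

## Appendix C: Ground states and the threshold

### 1. Classification

Let $x=(x_+,x_-)^T$ and $y=(y_+,y_-)^T$. With Lagrange multipliers $\lambda_\pm$, the stationary states of Eq. (8) satisfy

$$
\lambda_\pm z_\pm=-\delta,\qquad \mathsf Gx=-V\binom11,\qquad \mathsf Gy=0,\qquad \mathsf G=\begin{pmatrix}g+\lambda_+&\bar g\\ \bar g&g+\lambda_-\end{pmatrix}. \tag{C1}
$$

Since $E$ is quadratic, any other allowed state, displaced by $(\tilde x,\tilde y,\tilde z)$, differs in energy by exactly

$$
\tfrac14\left(\tilde x^T\mathsf G\tilde x+\tilde y^T\mathsf G\tilde y+\lambda_+\tilde z_+^2+\lambda_-\tilde z_-^2\right). \tag{C2}
$$

Restricted to tangent vectors, this form gives the Hessian. If $\mathsf G>0$ and $\lambda_\pm\ge0$, the state is therefore a ground state, and all ground states share its $x$ and $y$. If moreover $\lambda_\pm>0$, it is unique and nondegenerate. This applies to the initial state, where $V=0$ and $\lambda_\pm=\delta_0/n_\pm>2|c_2|$. It also applies to the fully transferred final state.

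Conversely, take any ground state with $V>0$. It has $\lambda_\pm\ge0$. For $\delta\ne0$ this holds because reflecting $z_\pm$ cannot lower the energy. For $\delta=0$, either $\lambda_\pm=0$ or $z_\pm=0$, and in the latter case the $z$ direction is tangent.

If $y=0$, both $y$ directions are tangent, so $\mathsf G\ge0$. If $y\ne0$, then $\mathsf G$ is singular. By Eq. (C1), a null vector of $\mathsf G$ is orthogonal to $(1,1)$, which forces $\lambda_\pm=-2c_2$. This is possible only for $c_2<0$ and gives the states (10).

Wherever the states (10) do not exist, every ground state thus has $\mathsf G>0$ and $y=0$. For $\delta\ne0$ it is unique and nondegenerate, and hence smooth in the parameters. This includes stages 1 and 3, since $\delta_p\le\kappa<\delta_0$. At $\delta=0$ the ground states can differ only in the signs of $z_\pm$.

### 2. The point $\delta=0$

Outside the range of the states (10), a ground state with $z_+=z_-=0$ must be one of the four states with $|x_\pm|=n_\pm$. There are three cases.

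(i) Let $c_2>0$. The state $x_\pm=-n_\pm$ has $n_+\lambda_+=V-V_c$ and $n_-\lambda_-=V-V_c+2c_2M$. It has $\mathsf G>0$ whenever these are nonnegative. The other three states have $n_+\lambda_++n_-\lambda_-<0$.

(ii) Let $c_2<0$ and $x_*<M$, which includes all $V<V_c$. By Eq. (9), the lowest of the four states is $x_+=-n_+$, $x_-=n_-$. It has

$$
n_+\lambda_+=V-V_c,\qquad n_-\lambda_-=\bar gM-V+2\kappa n_->0,\qquad \det\mathsf G=\frac{V(\bar gM-V)}{n_+n_-}>0 .
$$

(iii) Let $c_2<0$ and $x_*>1$. The state $x_\pm=-n_\pm$ has $\lambda_\pm=2\kappa+(V-\bar g)/n_\pm$ and $\mathsf G>0$.

For $V>V_c$ in these cases, the ground state is unique and nondegenerate at $\delta=0$ as well. Appendix A then gives $P\to0$. The remaining range, $c_2<0$ with $M\le x_*\le1$, is treated in Appendix D.

### 3. Self-trapping for $V<V_c$

Now no ground state at $\delta=0$ has $z_+=z_-=0$. The ground states for $\delta\to0^-$ and $\delta\to0^+$ have opposite signs of $z_\pm$. They therefore converge to distinct points $X_L$ and $X_R$ in the finite set of minimizers at $\delta=0$.

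Let $\Delta$ be the energy above the instantaneous ground state. During the sweep $dE/d\delta=s_z/2$, and so

$$
|d\Delta/d\delta|\le1. \tag{C3}
$$

Choose $w>0$ so small that the states within energy $4w$ of the minimum at $\delta=0$ form disjoint neighborhoods of the minimizers. By Appendix A, the trajectory reaches $\delta=-w$ near $X_L$ with $\Delta=o(1)$. By Eq. (C3), for $|\delta|\le w$ its energy evaluated at $\delta=0$ stays within $3w+o(1)$ of the minimum. It is thus still in the neighborhood of $X_L$ at $\delta=w$.

Suppose that $P\to0$ along some sequence $\alpha\to0$. Appendix A, applied backward in time, would place the trajectory in the neighborhood of $X_R$ at $\delta=w$. This contradiction proves the second statement of Eq. (4).

## Appendix D: Passage through the bifurcations

Let $c_2<0$ and $M\le x_*\le1$. For $|\delta|\le\delta_p$ the ground states are given by Eq. (10). By Eq. (9), a null vector of their Hessian has $\tilde z_\pm=0$ and $\tilde{\mathbf s}^+_\perp=-\tilde{\mathbf s}^-_\perp$ orthogonal to both $\mathbf s_\perp^\pm$. The minima are therefore nondegenerate for $|\delta|<\delta_p$. At $\delta_c=\pm\delta_p$ there is a single null direction, $\tilde y_+=-\tilde y_-$.

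In view of Appendix A, it suffices to show that $\Delta\to0$ at a fixed distance beyond each such point. Since the minima are global, the trajectory remains in the local coordinates used below as long as $\Delta$ is small.

### 1. Normal form

Write $x_\pm=-(n_\pm^2-y_\pm^2)^{1/2}\sin\theta_\pm$ and $z_\pm=(n_\pm^2-y_\pm^2)^{1/2}\cos\theta_\pm$. Then $y_\pm$ and $\theta_\pm/2$ are canonical coordinates and momenta, and $E$ is analytic and even in $y$. The Hessian in $\theta$ is positive definite. Hence a stationary branch $y=0$, $\theta=\theta^c(\delta)$ continues analytically through $\delta_c$, and we take it as the origin.

Introduce the normal modes at $\delta_c$: a soft pair $(\xi,p)$, with $\xi$ along the null direction, and a stiff pair $(\xi_1,p_1)$. Minimizing $E$ over $\chi=(p,\xi_1,p_1)$ at fixed $\xi$ defines a curve on which $\xi_1$ is odd in $\xi$ and the momenta are even.

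Two canonical transformations, neither of which changes $\xi$, move this curve to $\chi=0$. The first is the point transformation that subtracts the value of $\xi_1$ on the curve. The second shifts the momenta by the gradient of $\int_0^\xi p^0d\xi+\xi_1p_1^0(\xi)$, where $p^0$ and $p_1^0$ are their remaining values on the curve. Both fix the origin, and at $\delta_c$ both equal the identity to first order.

With $\epsilon=\delta-\delta_c$, the motion is now generated by

$$
\begin{aligned}
H&=W(\xi,\delta)+Q(\chi,\xi,\delta)+\alpha\ell(\chi,\xi,\delta),\\
W&=A(\delta)\xi^2+\tfrac14b(\delta)\xi^4+O(\xi^6),\\
Q&=\tfrac12(p^2+p_1^2+\Omega^2\xi_1^2)+O\big(|\chi|^2(|\chi|+|\xi|+|\epsilon|)\big).
\end{aligned}\tag{D1}
$$

All functions are analytic, $W$ is even in $\xi$, and $\ell$ vanishes at the origin. Along the motion $dH/d\delta=\partial_\delta H$.

The constraints give $D_y^2=(\delta_p^2-\delta^2)/\kappa^2+O(\sqrt{E})$, with $E$ as in Eq. (9). At $\delta_c$ this implies $E\ge cD_y^4$, and so $b\equiv b(\delta_c)>0$. At the entry point $\delta_c=-\delta_p<0$, Eq. (10) shows that $\xi^2$ at the new minima grows linearly with $\epsilon$. Thus $A=-a\epsilon/2+O(\epsilon^2)$ with $a>0$.

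We also need the force $\nu=\partial_\xi\ell$ at the origin at entry. The only linear term in $\ell$ comes from the moving origin and equals $y\cdot\theta^{c\prime}/2$, where the prime denotes $d/d\delta$. Hence $\nu\propto\theta_+^{c\prime}-\theta_-^{c\prime}$. Differentiating $\partial E/\partial\theta_\pm=0$ with respect to $\delta$ gives, with $z=z_+=z_-$,

$$
\bar gz^2(\theta_+^{c\prime}+\theta_-^{c\prime})+2\kappa x_\pm^2\theta_\pm^{c\prime}+x_\pm=0 .
$$

Suppose that the two derivatives are equal. Since $x_+-x_-=-M/x_*\neq0$, subtracting the equations fixes their value as $1/(2\kappa x_*)$. Either equation then gives $\bar gz^2=\kappa x_+x_-$, that is,

$$
\bar g(1-x_*^2)(x_*^2-M^2)=\kappa(x_*^4-M^2). \tag{D2}
$$

This quadratic equation for $x_*^2$ has exactly one root with $M<x_*<1$, because the difference of its two sides changes sign there. If $V\le c_0$, then $\bar g(1-x_*^2)>\bar g-V\ge\kappa$ and the left side is the larger. The root thus lies in $c_0<V<\bar g$. It is the value excluded in Result 2, and otherwise $\nu\ne0$.

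### 2. Approach to the entry point

Fix a small $\epsilon_0>0$. At $\epsilon=-\epsilon_0$, Appendix A gives $H=O(\alpha^2)$. For $\epsilon\le0$ we have $\Delta=W+Q\ge c(|\epsilon|\xi^2+\xi^4+|\chi|^2)$. Young's inequality then gives

$$
|\alpha\ell|\le\Delta/2+C\beta(\epsilon),\qquad \beta(\epsilon)=\min(\alpha^2/|\epsilon|,\alpha^{4/3}).
$$

Near the origin $\partial_\epsilon W\le-a\xi^2/4$, and this term absorbs the part of $\alpha\partial_\epsilon\ell$ that is linear in $\xi$. Therefore

$$
dH/d\epsilon\le C(|\chi|^2+\alpha^2). \tag{D3}
$$

The right side is at most $C(H+C\beta)$. By Gronwall's inequality, $H\le C\alpha^2\ln(1/\alpha)$ at $\epsilon=0$.

Now rescale $\epsilon=\alpha^{2/3}\tau$, $\xi=\alpha^{1/3}\eta$ and $\chi=\alpha^{2/3}\bar\chi$. On any fixed interval $0\le\tau\le\tau_1$ we have $H\ge c(\xi^4+|\chi|^2)-C\alpha^{4/3}$. Together with Eq. (D3), this keeps $\eta$ and $\bar\chi$ bounded. Hamilton's equations become

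$$
\eta'=\bar p+o(1),\qquad \bar p'=a\tau\eta-b\eta^3-\nu+o(1),\qquad (\alpha^{-4/3}H)'=-a\eta^2/2+o(1),
$$

where primes now denote $d/d\tau$. Every sequence $\alpha\to0$ thus has a subsequence along which $(\eta,\bar p)$ converges locally uniformly to a solution of the inhomogeneous Painlevé II equation

$$
\eta''=a\tau\eta-b\eta^3-\nu. \tag{D4}
$$

Its energy $k=\eta'^2/2-a\tau\eta^2/2+b\eta^4/4+\nu\eta$ obeys $k'=-a\eta^2/2$. The limit of $\alpha^{-4/3}H$ has the same derivative, so it equals $k+E_1$, where the stiff-mode energy $E_1\ge0$ is constant. The bound on $H$ at $\epsilon=0$ gives $k(0)\le0$.

### 3. Capture

We show that $k/\tau^2\to-a^2/(4b)$, which is the value at the bottom of the wells. By rescaling we may set $a=b=1$.

Since $\nu\ne0$, $\eta$ cannot vanish identically on an interval. Hence $k\le-k_0<0$ for $\tau\ge1$. It follows that $\eta=O(\sqrt\tau)$, $\eta'=O(\tau)$ and $|\eta|\ge c/\sqrt\tau$. In particular $\eta$ keeps one sign, which we take to be positive. Equation (D4) gives

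$$
\Big(\frac k{\tau^2}\Big)'=\frac{(\eta\eta')'-3\eta'^2-3\nu\eta}{2\tau^3}.
$$

The function $k/\tau^2$ is bounded. The first term on the right has a convergent integral after integration by parts, and the last term is integrable. Therefore

$$
\int_1^\infty\eta'^2\,\tau^{-3}\,d\tau<\infty, \tag{D5}
$$

and $k/\tau^2$ tends to a limit $k_\infty\in[-1/4,0]$.

Suppose that $k_\infty>-1/4$, and consider $\tau\in[T,2T]$ with $T$ large. Wherever $\eta\le\sqrt T/2$, we have $\eta''\ge T\eta/2$. Since also $\eta\ge c/\sqrt T$, comparison with a hyperbolic cosine limits any such interval to a length $C\ln T/\sqrt T$. There are thus at least $cT^{3/2}/\ln T$ points $\tau_j$, spaced by more than $T^{-1/2}$, at which $\eta>\sqrt T/2$.

For $0\le\sigma\le1$ set $\phi(\sigma)=\eta(\tau_j+\sigma/\sqrt{\tau_j})/\sqrt{\tau_j}$. As $T\to\infty$, this function approaches the compact set of solutions of $\phi_{\sigma\sigma}=\phi-\phi^3$ with energy $k_\infty$ and $\phi(0)\ge1/3$. None of these solutions is constant, so $\int_0^1\phi_\sigma^2\,d\sigma\ge c$.

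Each $\tau_j$ therefore contributes at least $cT^{3/2}$ to $\int\eta'^2d\tau$. Consequently $[T,2T]$ contributes at least $c/\ln T$ to the integral (D5). The sum over $T=2^n$ diverges, which is a contradiction. Hence $k_\infty=-1/4$.

Restoring $a$ and $b$, we find that $\alpha^{-4/3}\Delta$ converges to $k+E_1-\nu\eta+a^2\tau^2/(4b)$, which is $o(\tau^2)$. Thus $\Delta/\epsilon^2$ is as small as we wish at $\epsilon_1=\tau_1\alpha^{2/3}$, if we first take $\tau_1$ large and then $\alpha$ small.

### 4. Motion in the well

The minima of $W$ lie at $\pm\xi_*(\epsilon)$, with $\xi_*\simeq\sqrt{a\epsilon/b}$, $d\xi_*/d\epsilon=O(\epsilon^{-1/2})$ and $d^2\xi_*/d\epsilon^2=O(\epsilon^{-3/2})$. Assume $\Delta\le\mu\epsilon^2$ with a small fixed $\mu$. The trajectory then lies in one well, say that at $+\xi_*$.

Put $v=\xi-\xi_*$ and $U=W(\xi_*+v,\delta)-W(\xi_*,\delta)$. By Eq. (D1), $U=\epsilon v^2\,\Gamma(v/\sqrt\epsilon,\epsilon)$ with a smooth function $\Gamma$ and $\Gamma(0,0)=a$. At fixed $v$,

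$$
\partial_\epsilon U=\left[1+O(\sqrt\mu+\epsilon)\right]U/\epsilon .
$$

In the shifted coordinates $\Delta=U+Q$, and the Hamiltonian is

$$
H_w=\Delta+\alpha\left[\ell-\ell(0,\xi_*,\delta)\right]-\alpha p\,\frac{d\xi_*}{d\epsilon}.
$$

We have $|v|\le C\sqrt{\Delta/\epsilon}$, $|\chi|\le C\sqrt\Delta$, and $\partial_\epsilon Q=O(\Delta/\sqrt\epsilon)$ at fixed $v$. For small $\mu$ and $\epsilon_0$ it follows that

$$
|H_w-\Delta|\le C\alpha\sqrt{\frac\Delta\epsilon},\qquad \frac{dH_w}{d\epsilon}\le\frac65\frac\Delta\epsilon+\frac{C\alpha\sqrt\Delta}{\epsilon^{3/2}}\le\frac54\frac\Delta\epsilon+\frac{C\alpha^2}{\epsilon^2}.
$$

For large $C_1$, the quantity $\mathcal N=H_w+C_1\alpha^2/\epsilon$ satisfies $\mathcal N\ge5\Delta/6$ and $d\mathcal N/d\epsilon\le3\mathcal N/(2\epsilon)$. Since $\alpha^2/\epsilon_1=\epsilon_1^2/\tau_1^3$, the preceding step allows us to arrange $\mathcal N(\epsilon_1)\le\mu\epsilon_1^2/2$. Then

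$$
\Delta\le\tfrac35\,\mu\,\epsilon_1^{1/2}\epsilon^{3/2}\qquad(\epsilon_1\le\epsilon\le\epsilon_0).
$$

This bound preserves the assumption $\Delta\le\mu\epsilon^2$, and it gives $\Delta(\epsilon_0)\to0$ along the subsequence. The original sequence was arbitrary, so $\Delta(\epsilon_0)\to0$ as $\alpha\to0$. By Appendix A, the trajectory then follows one of the states (10) for $|\delta|<\delta_p$. In particular, $J_{\pm1}\to0$ at $\delta=0$.

### 5. Exit

Let $\delta_c=+\delta_p$. This step also covers $x_*=M$ and $x_*=1$, for which $\delta_p=0$ and there is no entry point.

By Eq. (C3), every sequence $\alpha\to0$ has a subsequence along which $\Delta$ converges uniformly to a Lipschitz function $\Delta_\infty(\delta)$. This function vanishes for $\delta<\delta_c$, and hence at $\delta_c$.

For $\delta>\delta_c$ the origin is the nondegenerate ground state, so $A>0$. Since $A$ is analytic and $A(\delta_c)=0$, we have $dA/d\delta>0$ just above $\delta_c$. There

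$$
H=\Delta+O(\alpha),\qquad \Delta\ge A\xi^2+c(\xi^4+|\chi|^2),\qquad \frac{dH}{d\delta}\le\frac{dA}{d\delta}\,\xi^2+C\Delta+O(\alpha).
$$

We integrate the last inequality and let $\alpha\to0$. Using $A$ as the variable, $\bar\Delta=e^{-C\epsilon}\Delta_\infty$ obeys

$$
\frac{d\bar\Delta}{dA}\le\min\Big(\frac{\bar\Delta}A,\;C\sqrt{\bar\Delta}\Big),\qquad \bar\Delta(0)=0.
$$

The second bound gives $\bar\Delta=O(A^2)$, and the first makes $\bar\Delta/A$ nonincreasing. Hence $\bar\Delta\equiv0$. Appendix A covers the rest of the sequence, so $P\to0$. This completes the proof of Result 2.

## Appendix E: Spin-selective transfer

Let $0<c_2<c_0$, so that $g>c_0>\bar g>0$. At $\delta=0$, Eq. (C1) has the solution

$$
x_-=-n_-,\quad z_-=0,\quad x_+=-\frac{V-\bar gn_-}g,\quad z_+>0,\quad \lambda_+=0,\quad \lambda_-=\frac{2c_2(V-2c_0n_-)}{gn_-}.
$$

Condition (5) ensures that $\lambda_->0$ and $|x_+|\le n_-+1/\gamma<n_+$. By Eq. (C2), this is a nondegenerate ground state and the limit of the ground states for $\delta\to0^-$. It has $J_{-1}=0$. The branch therefore continues smoothly to small $\delta>0$, with $y=0$ and $z_-=-\delta/\lambda_-<0$.

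By condition (5), we can choose $\bar z>0$ such that

$$
L\equiv\bar z^3/n_+^2>n_-,\qquad \bar z^2<n_+^2-(n_-+1/\gamma)^2 .
$$

We then choose $\delta_1>0$, independently of $c_2$, such that

$$
\delta_1\le c_0(L-n_-),\qquad \frac{V+c_0n_-}{c_0-\delta_1/\bar z}<\sqrt{n_+^2-\bar z^2}. \tag{E1}
$$

Consider any stationary state with $y=0$, $z_+\ge\bar z$ and $z_-\le0$, for $0<\delta\le\delta_1$ and any coupling between $0$ and $V$. The first row of $\mathsf Gx$ in Eq. (C1), together with Eq. (E1), gives $z_+>\bar z$. The relation $\lambda_-z_-=-\delta$ gives $z_-<0$. The branch therefore cannot reach the boundary of this region.

Tangent vectors obey $\tilde z_\pm=-x_\pm\tilde x_\pm/z_\pm$. In Eq. (C2), the $\tilde y$ block is $\mathsf G$, and the $\tilde x$ block is $\mathsf G$ with $\lambda_\pm$ replaced by $\lambda_\pm n_\pm^2/z_\pm^2$. Both blocks are bounded below by

$$
\begin{pmatrix}g-\delta/L&\bar g\\ \bar g&g+\delta/n_-\end{pmatrix},\qquad \det=4c_0c_2+\frac{\delta\,[g(L-n_-)-\delta]}{Ln_-}>0 .
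$$

The state is thus a nondegenerate local minimum. By compactness and the implicit function theorem, the branch continues up to $\delta_1$ and then, at fixed $\delta_1$, down to zero coupling. There $\mathsf G>0$ forces $x=0$, so $z_+=n_+$ and $z_-=-n_-$. Appendix A now gives Result 3.
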